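\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Generic ballistic dynamics of Dirac particles]{Generic ballistic dynamics of Dirac particles in electro-magnetic fields without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

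\begin{document}

\begin{abstract}
A planar Dirac particle in unbounded, rotationally symmetric potentials $V$ and $A$ is known to be ballistic if $|A|<|V|$ at infinity and localised if $|A|>|V|$. We show that this threshold is an effect of the symmetry. Let $V$ and $A$ be asymptotically homogeneous of the same positive degree. For an open and dense set of angular profiles, whatever the size of $|A|/|V|$, the spectrum fills the real line and is absolutely continuous apart from a discrete set of eigenvalues, and all absolutely continuous states are ballistic without time averaging. On the other hand, for a generic profile without zeros, ballistic motion is absent on a nowhere dense set of couplings of positive measure. The proofs combine a non-trapping criterion, valid in every dimension $d\ge2$ and across band crossings, with a density theorem of Peixoto type.
\end{abstract}

\maketitle

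\section{Introduction}

Electric walls are poor at holding Dirac particles. Because of the Klein effect, a potential that grows regularly at infinity produces continuous spectrum rather than bound states \cite{Thaller}. A magnetic field acts in the opposite direction, and it was proposed in \cite{GMR} to use this competition to switch confinement on and off in graphene.

For rotationally symmetric fields in the plane the outcome is well understood. Let $V$ be the electric potential and $A$ the vector potential in the rotational gauge, both growing at infinity. If $\limsup|A/V|<1$, the spectrum is absolutely continuous \cite{SY}, and Mehringer and Stockmeyer \cite{MS} proved for states of finite energy the ballistic bound
\begin{equation}\label{cesaro}
\frac1T\int_0^T\big\||x|^{p/2}e^{-\ri tH}\psi\big\|^2\,\rd t\ge C\,T^p .
\end{equation}
If $\limsup|V/A|<1$, the spectrum is pure point and dynamical localisation holds \cite{BMST}. Thus there is one transition, at $|A|=|V|$.

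These theorems rest on separation of variables, and much less is known without it. The spectrum in the presence of a dominating electric potential is studied in \cite{KOY,Okaji}. On the magnetic side, C\'ardenas, Pavez and Stockmeyer \cite{CPS} prove tunnelling estimates for non-symmetric perturbations that may grow as fast as $A$, and upper bounds on the spreading for decaying ones. They single out the dynamics under broken symmetry as a problem for further study.

In this article we remove the symmetry, and find that the transition at $|A|=|V|$ disappears with it. Suppose that, in polar coordinates,
\[
V\sim r^av(\theta),\qquad \operatorname{curl}A\sim r^{a-1}b(\theta)\qquad(r\to\infty),
\]
with $a>0$, so that the two potentials compete on equal terms. We show that for an \emph{open and dense} set of smooth profiles $(v,b)$ the spectrum is $\R$, that it is absolutely continuous apart from a discrete set of eigenvalues, and that every absolutely continuous state satisfies
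\begin{equation}\label{ballistic}
\liminf_{t\to\infty}\,t^{-p}\big\||x|^{p/2}e^{-\ri tH}\psi\big\|^2\ge c_0^{\,p}\,\|\psi\|^2\qquad(p>0),
\end{equation}
with a speed $c_0>0$ that depends neither on the state nor on its energy (Theorem \ref{generic}). In particular, an arbitrarily small deformation of the profile of a localising symmetric field, however strong its magnetic part, leads to ballistic motion, and this motion is stable under further deformation. The mechanism is a resonance between the gyration of the particle and its drift around the origin. Scale invariance keeps the resonance in tune as the particle moves outwards. The single transition is typically replaced by infinitely many (Theorem \ref{staircase}).

Behind these statements lies a general criterion (Theorem \ref{criterion}). It needs no homogeneity, holds in every dimension $d\ge2$, and allows $V$ to vanish on an arbitrary set. It says that \eqref{ballistic} holds if the scaling limits of the field at infinity have no bounded classical trajectory of zero energy. It also locates the particle: $x/t$ concentrates on the classical wave front issuing from the origin.

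Let us comment on the methods and their sources. The proof of \eqref{cesaro} uses a Hilbert--Schmidt bound that is special to dimension one. We use instead Mourre's theory \cite{Mourre,Gerard} and the minimal velocity argument of \cite{HSS}. These need an escape function, which in the matrix-valued case has to increase along all bands at once, cf.\ \cite{Jecko}. Our bands cross where $V=0$, and the classical motion may branch there. We therefore treat it as a differential inclusion and construct the escape function in the spirit of converse Lyapunov theorems \cite{CLS}. To locate $x/t$ we combine Wigner measures with the superposition principle, a combination used for rough scalar potentials in \cite{AFFGP}.

In the plane, scaling reduces the classical motion to a flow on a surface. The closest earlier work is that of Cornean, Herbst and Skibsted \cite{CHS1,CHS2} on Schr\"odinger operators with potentials of degree zero. They introduced the analogous flow, the monotone quantity \eqref{monotone} below and a condition excluding orbits that return to the origin, and they discovered spiralling states. Their results concern zero flux or sufficiently high energy. The regime of looping orbits, which corresponds to our strong magnetic fields, was left open. For scalar operators of order zero, Colin de Verdi\`ere \cite{CdV} derived Mourre estimates from the Morse--Smale property, which is generic there by theorems of Peixoto \cite{Peixoto} and Giroux \cite{Giroux}. Those theorems do not apply here, because we may only perturb functions of the one variable $\theta$. We follow the strategy of Peixoto's proof as presented in \cite{PdM}, and replace its local perturbations by a variation formula with a sign.

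\medskip
\noindent{\it Plan of the article.} The results are stated in Section \ref{results}. Section \ref{basic} collects elementary facts about trajectories. We construct the escape function in Section \ref{escape} and quantise it in Section \ref{commutators}. Section \ref{proof12} completes the proof of the general theorems, and Section \ref{plane} treats the plane. Appendix \ref{weyl} provides Weyl sequences, and Appendix \ref{cors} contains the proofs of the corollaries.

\section{Main results and their applications}\label{results}

Let $d\ge2$, and let $\alpha_0,\dots,\alpha_d$ be anticommuting Hermitian $N\times N$ matrices with square one (for $d=2$, the Pauli matrices). With $\alpha=(\alpha_1,\dots,\alpha_d)$ and a mass $m\in\R$ we consider
\[
H=\alpha\cdot(-\ri\nabla-A)+m\alpha_0+V\quad\text{on}\quad L^2(\R^d,\C^N).
\]
For smooth real potentials $H$ is essentially self-adjoint on $C_0^\infty$. The group $e^{-\ri tH}$ preserves this space and propagates supports with speed at most one \cite{Chernoff}. We write $\psi_t=e^{-\ri tH}\psi$ and $\jx=(1+|x|^2)^{1/2}$, and we denote by $B$ the matrix $B_{jk}=\partial_jA_k-\partial_kA_j$.

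\begin{hypothesis}[H1]
$V$ and $A$ are smooth, and there is a smooth function $\omega\ge1$, with $\omega(x)\to\infty$ as $|x|\to\infty$, such that for all multi-indices $\gamma$
\[
|\partial^\gamma V|+|\partial^\gamma A|+|\partial^\gamma\omega|\le C_\gamma\,\omega\,\jx^{-|\gamma|}.
\]
\end{hypothesis}

Put $\omega_R=\omega(R,0,\dots,0)$ and $(V^R,A^R,\omega^R)(x)=(V,A,\omega)(Rx)/\omega_R$. For $R\ge1$ these functions form a precompact family in $C^\infty(\R^d\setminus\{0\})$. We call its limit points $(V_\infty,A_\infty,\omega_\infty)$ as $R\to\infty$ the \emph{limit fields}. The main example is the following one, where $\omega=\jx^a$ and there is only one limit field.

\begin{hypothesis}[H2]
$V$ and $A$ are smooth, and there are $V_\infty,A_\infty$, smooth on $\R^d\setminus\{0\}$ and positively homogeneous of degree $a>0$, such that for all $\gamma$
\[
|\partial^\gamma(V-V_\infty)|+|\partial^\gamma(A-A_\infty)|=o(|x|^{a-|\gamma|})\qquad(|x|\to\infty).
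\]
\end{hypothesis}

Far from the origin, mass and energy are negligible compared with $\omega$. This suggests the following definition. A \emph{trajectory} of a limit field is a Lipschitz curve $x:J\to\R^d\setminus\{0\}$, on a non-empty open interval, for which there is a locally Lipschitz $\Pi:J\to\R^d$ such that almost everywhere
\begin{equation}\label{traj}
|\dot x|\le1,\qquad|\Pi|=|V_\infty|,\qquad\Pi=-V_\infty\dot x,\qquad\dot\Pi=-\nabla V_\infty+B_\infty\dot x .
\end{equation}
Where $V_\infty\ne0$ this is the motion of a massless charge of energy zero. A trajectory is \emph{trapped} if it is bounded and tends to $0$ at each finite endpoint of $J$. The \emph{front} is the set
\[
F=\{x(1-)\;|\;x\text{ is a trajectory of a limit field on }(0,1),\ x(0+)=0\}.
\]

\begin{theorem}\label{criterion}
Assume {\rm(H1)}, and that no limit field has a trapped trajectory.
\begin{enumerate}[{\rm i)}]
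\item $\sigma_{\rm ac}(H)=\R$ and $\sigma_{\rm sc}(H)=\emptyset$. Every bounded interval contains only finitely many eigenvalues, counted with multiplicity.
\item The number $c_0:=\operatorname{dist}(0,F)$ is positive. For every absolutely continuous state $\psi$ and every $\delta>0$,
\[
\lim_{t\to\infty}\big\|\one_{\{\operatorname{dist}(x/t,F)\ge\delta\}}\psi_t\big\|=0 .
\]
In particular \eqref{ballistic} holds.
\end{enumerate}
\end{theorem}

\noindent In the opposite situation no state is ballistic.

\begin{theorem}\label{slow}
Assume {\rm(H1)} and $F=\emptyset$. Then $\|\one_{\{|x|\ge\delta t\}}\psi_t\|\to0$ as $t\to\infty$, for every $\psi\in L^2$ and every $\delta>0$.
\end{theorem}

Now let $d=2$, fix $a>0$ and assume (H2). Write
\[
V_\infty=r^av(\theta),\qquad(B_\infty)_{12}=r^{a-1}b(\theta),\qquad\theta\in\T=\R/2\pi\Z .
\]
We call $P=(v,b)$ the \emph{profile} of the field. Every element of the Fr\'echet space $\cP=C^\infty(\T,\R^2)$ occurs, for instance with $A_\infty=r^ab(\theta)e_\theta/(1+a)$. Let $\cN\subset\cP$ be the set of profiles without trapped trajectories. Our main result is the following.

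\begin{theorem}\label{generic}
The set $\cN$ is open and dense in $\cP$. Hence the conclusions of Theorem \ref{criterion} hold for an open and dense set of profiles, for every mass and all lower order terms allowed by {\rm(H2)}.
\end{theorem}

\noindent The exceptional profiles are nevertheless not negligible in the sense of measure.

\begin{theorem}\label{staircase}
Let $v$ and $b$ have no zeros, and put
\[
\mu_0=\min|b|\,\big/\max\big(|v'|+(1+a)|v|\big).
\]
There is a continuous function $\rho:[0,\mu_0)\to\R$, vanishing only at $0$, such that the profiles $(\mu v,b)$, $0<\mu<\mu_0$, have the following properties.
\begin{enumerate}[{\rm i)}]
\item If $\rho(\mu)$ is irrational, then $F=\emptyset$, so no state is ballistic. These $\mu$ have positive Lebesgue measure in every interval $(0,\mu_1)$.
\item For almost every $\mu$ with rational $\rho(\mu)$ one has $(\mu v,b)\in\cN$.
\item For a residual set of $(v,b)$, the set $\{\mu\,|\,(\mu v,b)\in\cN\}$ is open and dense.
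\end{enumerate}
\end{theorem}

\begin{remark}
If $v\equiv0$ and $b$ has no zeros, then all trajectories are constant and Theorem \ref{slow} applies. So a non-vanishing magnetic field does prevent ballistic motion, with or without symmetry, when $A$ grows strictly faster than $V$.
\end{remark}

\begin{remark}
We do not exclude a discrete set of embedded eigenvalues. Also, Theorem \ref{criterion} does not contain the results of \cite{MS}, which allow symmetric potentials with local singularities and arbitrary growth.
\end{remark}

Finally we give explicit cases. The first is the condition of \cite{MS} without the symmetry.

\begin{corollary}\label{cor1}
Assume {\rm(H2)} with $d\ge2$. The conclusions of Theorem \ref{criterion} hold if $|A_\infty|<|V_\infty|$ on the unit sphere. They also hold if $V_\infty\not\equiv0$ and $A_\infty$ are linear, that is, for asymptotically uniform fields with non-zero electric part.
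\end{corollary}

\begin{corollary}\label{cor2}
Assume {\rm(H2)} with $d=2$.
\begin{enumerate}[{\rm i)}]
\item If $V_\infty=v_0r^a$ and $A_\infty=\beta v_0r^ae_\theta$ with constants $v_0\neq0$ and $|\beta|<1$, then $|x|/t\to\sqrt{1-\beta^2}$ in probability in every absolutely continuous state.
\item Let $V_\infty=-Ex_1$ and $(B_\infty)_{12}=\beta E$ with constants $E\ne0$ and $\beta$. Then $F=\{(\pm\sqrt{1-\beta^2},-\beta)\}$ if $|\beta|<1$, and $F=\{(0,-1/\beta)\}$ if $|\beta|\ge1$.
\end{enumerate}
\end{corollary}

\section{Basic properties of limit fields and trajectories}\label{basic}

By (H1), every limit field satisfies $\omega_\infty>0$ and
\begin{equation}\label{limitbounds}
|V_\infty|+|x|\big(|\nabla V_\infty|+|\nabla A_\infty|+|\nabla\omega_\infty|\big)\le C\omega_\infty .
\end{equation}
A dilate of a limit field is a positive multiple of a limit field, and such a factor does not change the trajectories. So if $x(t)$ is a trajectory of a limit field, the same is true of $x(t_0+\lambda t)/\lambda$ for $\lambda>0$.

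On phase space put $\Pi=\xi-A(x)$ and $h=\alpha\cdot\Pi+V$. For $w\in\R^d$ let $X_w$ be the Hamiltonian vector field of $w\cdot\Pi+V$, namely
\[
X_w:\qquad\dot x=w,\qquad\dot\Pi=-\nabla V+Bw .
\]
We use the same notation for limit fields, and write $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$.

\begin{lemma}\label{spinor}
Let $u\in\C^N$ be a unit vector and $w=\langle u,\alpha u\rangle$. Then
\[
|w|\le1,\qquad\big||\Pi|-|V|\big|\le|hu|,\qquad|\Pi+Vw|\le|hu|,
\]
and $\langle u,\{h,g\}u\rangle=\rd g(X_w)$ for every scalar function $g$.
\end{lemma}

\begin{proof}
For a unit vector $e\in\R^d$ the matrix $\alpha\cdot e$ is unitary, and $\operatorname{Re}\langle(\alpha\cdot e)u,hu\rangle=e\cdot(\Pi+Vw)$. The eigenvalues of $h$ are $V\pm|\Pi|$. The last claim follows from $\langle u,hu\rangle=w\cdot\Pi+V$.
\end{proof}

\begin{lemma}\label{closure}
Let $(V_n,A_n)\to(V_\infty,A_\infty)$ in $C^1_{\rm loc}(\R^d\setminus\{0\})$. Let $x_n,\Pi_n$ be locally Lipschitz curves, and let $w_n$ be measurable with $|w_n|\le1$. Suppose that $x_n$ converges locally uniformly on $J$ to a curve $x$ that avoids $0$, and that
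\[
\dot x_n-w_n,\qquad|\Pi_n|-|V_n|,\qquad\Pi_n+V_nw_n,\qquad\dot\Pi_n+\nabla V_n-B_nw_n
\]
tend to zero in $L^\infty_{\rm loc}(J)$, the fields being evaluated at $x_n$. Then $x$ is a trajectory of $(V_\infty,A_\infty)$.
\end{lemma}

\begin{proof}
The $\Pi_n$ are locally bounded and locally equi-Lipschitz, so a subsequence converges locally uniformly. Moreover $w_n\to\dot x$ in the weak-$*$ sense. All four expressions are affine in $w_n$, so we obtain \eqref{traj} in the limit.
\end{proof}

\section{Escape functions}\label{escape}

In this section and the next we work under the assumptions of Theorem \ref{criterion}. We use the coordinates
\[
z=(x,\zeta)\in\R^{2d},\qquad\zeta=\jx\,\Pi/\omega(x).
\]
For $0<\eps<1$ let $\cU_\eps$ be the open set of pairs $(z,X)\in\R^{2d}\times\R^{2d}$ such that $|x|>1/\eps$ and, for some $w$ with $|w|\le1$,
\[
\big||\Pi|-|V|\big|<\eps\omega,\qquad|\Pi+Vw|<\eps\omega,\qquad|X-X_w(z)|<\eps .
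\]
On $\cU_\eps$ we have $|\zeta|\le C|x|$. On every region $\{|x|\ge1,\ |\zeta|\le C|x|\}$ the functions $X_w$, $\Pi/\omega$ and $V/\omega$ are bounded, and their $z$-gradients are $O(1/|z|)$. An \emph{$\eps$-curve} is a piecewise $C^1$ curve on a compact interval with $(z,\dot z)\in\cU_\eps$, one-sided derivatives included.

\begin{lemma}\label{transit}
There are $\eps$ and $L$ such that every $\eps$-curve defined on $[0,T]$ satisfies $T\le L(|z(0)|+|z(T)|)$.
\end{lemma}

\begin{proof}
Let $z_n$ be $\eps_n$-curves with $\eps_n\to0$, let $R_n\to\infty$, and put $y_n(t)=x_n(t_n+R_nt)/R_n$. These curves are equi-Lipschitz. Suppose that they converge to $y$. Along a subsequence the fields $(V^{R_n},A^{R_n})$ converge too. Lemma \ref{closure}, applied with the momenta $\Pi_n/\omega_{R_n}$, shows that $y$ is a trajectory of a limit field on each component of $\{y\ne0\}$. We use this twice.

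First, there are $\eps_1,L_1$ with the following property: if an $\eps_1$-curve is defined for $|t-t_0|\le L_1|x(t_0)|$, then $|x(t)|\ge2|x(t_0)|$ for one such $t$. Otherwise we take counterexamples with $\eps_n\to0$, $L_n\to\infty$ and centres $t_n$, and set $R_n=|x_n(t_n)|$. A limit $y$ is defined on $\R$, with $|y(0)|=1$ and $|y|\le2$. It contains a trapped trajectory.

It follows that every $\eps_1$-curve on $[0,T]$ satisfies
\begin{equation}\label{maxbound}
T\le4L_1\max|x| .
\end{equation}
Indeed, start at $t_0=T/2$ and choose successively $t_{k+1}$ with $|t_{k+1}-t_k|\le L_1|x(t_k)|$ and $|x(t_{k+1})|\ge2|x(t_k)|$. Since $\sum_{j\le k}|x(t_j)|\le2\max|x|$, this could be continued forever if \eqref{maxbound} failed, which is absurd.

If the lemma were false, there would be $\eps_n$-curves on $[0,T_n]$ with $\eps_n\to0$ and $|z_n(0)|+|z_n(T_n)|=o(T_n)$. Take $t_n=0$ and $R_n=T_n$. A limit $y$ on $[0,1]$ vanishes at both ends, and by \eqref{maxbound} it is not identically zero. Again it contains a trapped trajectory.
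\end{proof}

\begin{proposition}\label{escapefn}
There are $\eps>0$ and a real smooth function $g(x,\xi)$, supported in a set $\{|\xi|\le C\omega(x)\}$, such that
\[
|\partial_x^\gamma\partial_\xi^{\gamma'}g|\le C_{\gamma\gamma'}\jx^{1-|\gamma|}\omega^{-|\gamma'|},\qquad\rd g_z(X)\ge1\quad\text{for }(z,X)\in\cU_\eps .
\]
\end{proposition}

\begin{proof}
With $\eps,L$ from Lemma \ref{transit} define
\[
g_0(z)=\sup\big\{T-L|\tilde z(0)|\;\big|\;\tilde z\text{ is an $\eps$-curve on }[0,T],\ \tilde z(T)=z\big\},
\]
where the trivial curve with $T=0$ is allowed for every $z$. Then $|g_0(z)|\le L|z|$. The endpoint of an $\eps$-curve with $T>0$ can be moved slightly by adding a linear function of time, so $g_0$ is lower semicontinuous. Appending a segment to a curve shows that
\begin{equation}\label{segment}
g_0(z+tX)\ge g_0(z)+t
\end{equation}
for small $t>0$, uniformly for $(z,X)$ in compact subsets of $\cU_\eps$.

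Let $\phi$ be a smooth probability density on the real $2d\times2d$ matrices, with compact support near the identity, and put
\[
g_1(z)=\int g_0(Mz)\,\phi(M)\,\rd M .
\]
For $S$ near the identity, $g_1(Sz)=|\det S|^{-2d}\int g_0(Mz)\phi(MS^{-1})\,\rd M$. This is smooth in $S$, with all derivatives $O(|z|)$. The matrix $S=1+z'z^{\rm T}/|z|^2$ maps $z$ to $z+z'$. Hence $g_1$ is smooth for $z\neq0$, and $|\partial^\gamma g_1|\le C_\gamma|z|^{1-|\gamma|}$.

If the support of $\phi$ is small enough, the gradient bounds noted before Lemma \ref{transit} show that $(Mz,MX)\in\cU_\eps$ for all $(z,X)\in\cU_{\eps/2}$ and $M\in\operatorname{supp}\phi$. Averaging \eqref{segment} gives $\rd g_1(X)\ge1$ on $\cU_{\eps/2}$. We set $g=\chi_1(|x|)\chi_2(|\zeta|/\jx)g_1$, where $\chi_1$ vanishes on $[0,1]$, $\chi_2$ has compact support, and both cut-offs equal one on $\cU_{\eps/2}$. The bounds in the variables $(x,\xi)$ follow from (H1). The claim holds with $\eps/2$ in place of $\eps$.
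\end{proof}

\section{Commutator bounds}\label{commutators}

Let $\Lambda=(\omega^2+|\xi|^2)^{1/2}$. For a weight $M$ let $S(M)$ be the class of matrix-valued symbols with
\[
|\partial_x^\gamma\partial_\xi^{\gamma'}f|\le C_{\gamma\gamma'}M\jx^{-|\gamma|}\Lambda^{-|\gamma'|},
\]
and let $\Op$ denote Weyl quantisation. Since $|\nabla\log\omega|\le C/\jx$, the metric $\rd x^2/\jx^2+\rd\xi^2/\Lambda^2$ is slowly varying and temperate. Its Planck function is $\jx^{-1}\Lambda^{-1}\le1$. Thus the calculus of \cite[Sections 18.5, 18.6]{Hormander} applies: each order in the composition formula gains a factor $\jx^{-1}\Lambda^{-1}$, symbols in $S(1)$ give bounded operators, and symbols in $S(\Lambda^{-1})$ give compact ones. We have $h\in S(\Lambda)$ and $g\in S(\jx)$. On the Schwartz space put
\[
G=\Op(g),\qquad Q=\ri[H,G].
\]
Because $g$ is scalar, $Q-\Op\{h,g\}\in\Op S(\Lambda^{-1})$. In particular $Q\in\Op S(1)$. For the same reason $G$ has a bounded commutator with every element of $\Op S(1)$.

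The operators $G\jx^{-1}$ and $\jx^{-1/2}[G,\jx]\jx^{-1/2}$ are bounded. By Nelson's commutator theorem \cite[Theorem X.37]{RS}, $G$ is essentially self-adjoint on $C_0^\infty$. On this space, and hence on the domain of $G$,
\begin{equation}\label{heis}
e^{\ri tH}Ge^{-\ri tH}=G+\int_0^te^{\ri t'H}Qe^{-\ri t'H}\,\rd t' .
\end{equation}
Taking Laplace transforms and using the boundedness of $[Q,G]$, we see that $H$ is of class $C^2(G)$: the first and second commutators of its resolvent with $G$ are bounded.

\begin{lemma}\label{mourre}
There is a self-adjoint $K\in\Op S(1)$ such that $Q\ge\frac12-K$ and $K(H-\ri)^{-1}$ is compact.
\end{lemma}

\begin{proof}
Let $|x|>1/\eps$ and let $u$ be a unit spinor. If $|hu|<\eps\omega$, then $\langle u,\{h,g\}u\rangle\ge1$ by Lemma \ref{spinor} and Proposition \ref{escapefn}. Otherwise $|hu|\ge\max(\eps\omega,|\xi|-C\omega)\ge c\Lambda$. Since $\{h,g\}$ is bounded, it follows that everywhere
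\[
\{h,g\}+k\ge1,\qquad k:=C\big(\Lambda^{-2}h^2+\chi(x)\big),
\]
for $C$ large and a suitable $\chi\in C_0^\infty$. The Hermitian symbol $e=(\{h,g\}+k-\frac12)^{1/2}$ lies in $S(1)$. Put $K=\frac12+\Op(e)^2-Q$. Then $Q\ge\frac12-K$, and modulo $\Op S(\Lambda^{-1})$
\[
K\equiv\Op(k)\equiv C\Op(\Lambda^{-2}h)H+C\chi .
\]
Here $\Op(\Lambda^{-2}h)$ is compact, and so is $\chi(H-\ri)^{-1}$ by Rellich's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion} i)]
For every bounded open interval $\Delta$, Lemma \ref{mourre} gives
\[
\one_\Delta(H)Q\one_\Delta(H)\ge\tfrac12\one_\Delta(H)-\text{compact}.
\]
For an operator of class $C^2(G)$ this estimate implies that there is no singular continuous spectrum in $\Delta$, and that the eigenvalues in compact subsets of $\Delta$ have finite total multiplicity \cite{Mourre,Gerard}. By Appendix \ref{weyl} we have $\sigma(H)=\R$. Hence $\sigma_{\rm ac}(H)=\R$.
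\end{proof}

\begin{lemma}\label{minvel}
There is a constant $C$ such that every absolutely continuous state satisfies $\limsup_{T\to\infty}\|\one_{\{|x|\le\delta T\}}\psi_T\|\le C\delta\|\psi\|$ for all $\delta>0$.
\end{lemma}

\begin{proof}
Choose $\Theta$ equal to $1$ on $(-\infty,-\frac14]$ and to $0$ on $[-\frac18,\infty)$, with $\Theta'=-f^2$ for a real $f\in C_0^\infty$. Put $G_t=(G-t/2)/T$. We use \eqref{heis} and expand commutators by means of the Fourier representations of $\Theta'$ and $f$. Since $[Q,G]$ and $[K,G]$ are bounded, we get uniformly in $t$
\begin{align*}
\frac{\rd}{\rd t}\langle\psi_t,\Theta(G_t)\psi_t\rangle
&=-\frac1T\big\langle\psi_t,f(G_t)(Q-\tfrac12)f(G_t)\psi_t\big\rangle+O(T^{-2})\\
&\le\frac1T\langle\psi_t,f(G_t)Kf(G_t)\psi_t\rangle+O(T^{-2})\\
&\le\frac CT\|\psi\|\,\|K\psi_t\|+O(T^{-2}).
\end{align*}
Integrate over $[0,T]$. The integral of the right side tends to zero by the RAGE theorem, and $\Theta(G/T)\to\Theta(0)=0$ strongly. Therefore $\|\one_{(-\infty,T/4]}(G)\psi_T\|\to0$. It remains to note that
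\[
\big\|\one_{(T/4,\infty)}(G)\one_{\{|x|\le\delta T\}}\big\|\le\frac4T\,\|G\jx^{-1}\|\,(1+\delta T).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{criterion} and \ref{slow}}\label{proof12}

On the ballistic scale the particle follows a random classical trajectory. The next statement needs only (H1).

\begin{proposition}\label{random}
Let $\psi\in\mathcal D(H)$ be normalised. Every sequence $T\to\infty$ has a subsequence for which there is a random Lipschitz curve $y:[0,1]\to\R^d$, with $y(0)=0$, such that:
\begin{enumerate}[{\rm i)}]
\item for each $\tau\in[0,1]$, the law of $x/T$ in the state $\psi_{\tau T}$ converges weakly to the law of $y(\tau)$;
\item almost surely, $y$ is a trajectory of a limit field on each component of the set $\{\tau\in(0,1)\,|\,y(\tau)\ne0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $(V^T,A^T,\omega^T)$ converges. In this proof $h$, $\Pi$ and $X_w$ refer to the limit field. Put $u_T(\tau,y)=T^{d/2}\psi_{\tau T}(Ty)$ and $\hbar=1/(T\omega_T)$. Then
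\[
\ri\hbar\,\partial_\tau u_T=H_Tu_T,\qquad H_T=\alpha\cdot(-\ri\hbar\nabla-A^T)+V^T+m\alpha_0/\omega_T,
\]
and conservation of energy gives
\begin{equation}\label{energy}
\|H_Tu_T(\tau)\|=\|H\psi\|/\omega_T\to0 .
\end{equation}

\emph{Wigner measures.} Let $\Omega=(\R^d\setminus\{0\})\times\R^d$. For $f\in C_0^\infty(\Omega)$ let $\Op_\hbar(f)$ be the semiclassical Weyl quantisation, multiplied on both sides by a cut-off in $C_0^\infty(\R^d\setminus\{0\})$ that equals one near the spatial support of $f$. For scalar $f$,
\[
\frac{\rd}{\rd\tau}\langle u_T,\Op_\hbar(f)u_T\rangle=\langle u_T,\Op_\hbar\{h,f\}u_T\rangle+o(1)
\]
uniformly in $\tau$. So these expectations are equi-Lipschitz. Along a subsequence they converge, for every $\tau$ and $f$, to $\int f\,\rd\nu_\tau$, where $\nu_\tau$ is a measure on $\Omega$ of mass at most one. Along a further subsequence $u_T$ has a matrix-valued Wigner measure on $[0,1]\times\Omega$ (see \cite{GMMP}). It has the form $\varrho\,\rd\nu_\tau\rd\tau$, with a Borel function $\varrho\ge0$ of trace one.

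By \eqref{energy}, $h\varrho=0$ almost everywhere. Hence, by Lemma \ref{spinor}, the Borel function $w=\operatorname{tr}(\alpha\varrho)$ satisfies
\begin{equation}\label{shell}
|w|\le1,\qquad|\Pi|=|V_\infty|,\qquad\Pi=-V_\infty w\qquad\text{$\rd\nu_\tau\rd\tau$-a.e.}
\end{equation}
Finite propagation speed shows that the mass of $u_T(\tau)$ in $\{|y|>\tau+\delta\}$ tends to zero for each $\delta>0$. Thus $\nu_\tau$ is carried by $\{|y|\le\tau\}$, $\nu_0=0$, and
\begin{equation}\label{transport}
\int f\,\rd\nu_\tau=\int_0^\tau\!\!\int\rd f(X_w)\,\rd\nu_{\tau'}\,\rd\tau',\qquad f\in C_0^\infty(\Omega).
\end{equation}
By continuity in $\tau$, every $\nu_\tau$ is carried by $\{|\Pi|=|V_\infty|\}$. By \eqref{energy} and ellipticity, $\hbar\nabla u_T(\tau)$ is bounded in $L^2_{\rm loc}(\R^d\setminus\{0\})$. Therefore the spatial marginal of $\nu_\tau$ is the vague limit of $|u_T(\tau)|^2\rd y$ on $\R^d\setminus\{0\}$, and the remaining mass concentrates at $y=0$.

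\emph{Adding the origin.} We pass to the coordinates $z=(y,|y|\Pi/\omega_\infty(y))$. By \eqref{limitbounds}, on the set $\{|\Pi|=|V_\infty|\}$ we have $|z|\le C|y|$, and $X_w$ is bounded. Put $\tilde\nu_\tau=\nu_\tau+(1-\nu_\tau(\Omega))\delta_{z=0}$, and extend the vector field $X_{w(\tau,z)}(z)$ by zero to $z=0$.

For $f\in C_0^\infty(\R^{2d})$ apply \eqref{transport} to $(f(z)-f(0))\chi(|y|/\delta)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. This is allowed, since the measures have uniformly bounded support. As $f(z)-f(0)=O(|y|)$ there, the term containing $\chi'$ is at most $C\int_0^1\nu_\tau\{|y|\le2\delta\}\,\rd\tau$, which tends to zero with $\delta$. So $\tilde\nu_\tau$ is a weakly continuous family of probability measures on $\R^{2d}$ that solves the continuity equation for a bounded Borel vector field.

By the superposition principle \cite[Theorem 8.2.1]{AGS}, such a family consists of the laws of $z(\tau)$, where $z(\cdot)$ is a random absolutely continuous integral curve of the vector field. By Fubini's theorem, almost surely \eqref{shell} holds along the curve for almost every $\tau$ with $z(\tau)\ne0$. The component $y(\cdot)$ has the stated properties.
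\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
By density we may assume that $\psi\in\mathcal D(H)$ and $\|\psi\|=1$. If the curve $y$ of Proposition \ref{random} were not identically zero, a component of $\{y\neq0\}$ would give, after translation and scaling, a point of $F$. So $y\equiv0$ almost surely, whatever the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion} ii)]
Again let $\psi\in\mathcal D(H)$ be normalised. By Lemma \ref{minvel}, almost surely $y(\tau)\ne0$ for all rational $\tau\in(0,1]$. If such a curve vanished at some $\tau_1>0$, a component of $\{y\ne0\}$ in $(0,\tau_1)$ would be a trapped trajectory. So $y$ is a trajectory on $(0,1)$, and $y(1)\in F$ almost surely. This holds for every subsequence given by Proposition \ref{random}, and the asserted limit follows.

To see that $c_0>0$, let $x$ be a trajectory on $(0,1)$ with $x(0+)=0$, for the limit field along a sequence $R_n$. Fix a small $\delta>0$. For large $n$, the curve with position $R_nx(t/R_n)$ and momentum $\omega_{R_n}\Pi(t/R_n)$ satisfies $(z,\dot z)\in\cU_\eps$ for almost all $t\in[\delta R_n,(1-\delta)R_n]$. Along it the function $g$ of Proposition \ref{escapefn} increases at rate at least one. Since $|g|\le C\jx$, we get $1-2\delta\le C(|x(\delta)|+|x(1-\delta)|)$. Hence $|x(1-)|\ge1/C$.
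\end{proof}

\section{Proof of Theorems \ref{generic} and \ref{staircase}}\label{plane}

This section is purely classical. Openness of $\cN$ is easy. Let $P_n\to P$, and let $x_n$ be a trapped trajectory of $P_n$, extended by zero to $\R$. By scaling and translation we may assume that $\sup|x_n|=1$ and $|x_n(0)|\ge\frac12$. By Lemma \ref{closure}, a locally uniform limit contains a trapped trajectory of $P$.

To prove density we first reduce \eqref{traj} by scaling. Put $\kappa=1+a$ and $s=\log r$, and write
\[
\rd x/\rd t=w_re_r+w_\theta e_\theta,\qquad-\Pi=r^a(p_re_r+p_\theta e_\theta).
\]
From now on a dot denotes the derivative in the time $\tau$ given by $\rd\tau=\rd t/r$. We have $(p_r,p_\theta)=v\,(w_r,w_\theta)$ and $v\,(1-|w|^2)=0$, and \eqref{traj} becomes
\begin{equation}\label{reduced}
\dot s=w_r,\qquad\dot\theta=w_\theta,\qquad\dot p_r=(\kappa p_\theta-b)w_\theta,\qquad\dot p_\theta=v'-(\kappa p_\theta-b)w_r .
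\end{equation}
In particular, with $\theta$ lifted to $\R$ and any $\theta_0$,
\begin{equation}\label{monotone}
I:=p_r+\int_{\theta_0}^\theta b\qquad\text{satisfies}\qquad\dot I=\kappa\,v\,w_\theta^2 .
\end{equation}
Where $v\ne0$ we write $(w_r,w_\theta)=(\cos\varphi,\sin\varphi)$. Then $\dot s=\cos\varphi$, and $(\theta,\varphi)\in\T^2$ follows the vector field
\[
Y=\sin\varphi\,\partial_\theta+\Big(\frac{b+v'\cos\varphi}{v}-\kappa\sin\varphi\Big)\partial_\varphi .
\]
The field $Z=vY$ is smooth on all of $\T^2$. Orbits in $\{v\neq0\}$ are always oriented by $Y$.

Call a profile \emph{regular} if $v$, $b+v'$ and $b-v'$ have only simple zeros, and $|b|\ne|v'|$ at the zeros of $v$. Regular profiles form an open set. It is dense, by Sard's theorem, after adding small constants first to $v$ and then to $b$. For a regular profile $Z$ has finitely many zeros. They are all hyperbolic, and of two kinds.
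\begin{itemize}
\item Zeros of $Y$. Here $\cos\varphi=\pm1$ and $b\pm v'=0$. The linearisation of $Y$ is invertible and has trace $\mp\kappa$. So $\dot s=1$ at a sink and $\dot s=-1$ at a source.
\item Zeros on an invariant circle $\{\theta=\theta_0\}$ with $v(\theta_0)=0$. If $|b|>|v'|$ at $\theta_0$ there are none, and the circle is a closed orbit of $Z$. If $|b|<|v'|$ there are two saddles, with eigenvalues $\pm v'\sin\varphi$. For each of them one invariant manifold lies in the circle and the other is transversal to it.
\end{itemize}
A \emph{connection} is a non-constant orbit in $\{v\ne0\}$ that tends to saddles at both ends.

The next lemma describes how orbits move when $v$ is varied. The kernel of the one-form
\[
\eta=\rd p_r-(\kappa p_\theta-b)\,\rd\theta=v\,(\dot\varphi\,\rd\theta-\dot\theta\,\rd\varphi)
\]
is spanned by $Y$ wherever $Y\ne0$. On a transversal $\Sigma\subset\{v\ne0\}$ with coordinate $y$ we write $\eta=\ell(y)\,\rd y$, so that $\ell\ne0$.

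\begin{lemma}\label{variation}
Consider solutions of \eqref{reduced} in $\{v\ne0\}$ for the profiles $(v+\eps\hat v,b)$, depending smoothly on $\eps$, and write $\delta=\partial_\eps$. Then
\[
D:=\delta p_r-(\kappa p_\theta-b)\,\delta\theta=\eta(\delta\theta,\delta\varphi)+\hat v\cos\varphi
\]
satisfies $\dfrac{\rd}{\rd\tau}\big(e^{\kappa s}D\big)=\kappa\,e^{\kappa s}\,\hat v(\theta)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{reduced} gives $\dot D=\kappa(w_\theta\,\delta p_\theta-\dot p_\theta\,\delta\theta)$. Differentiating $p_r^2+p_\theta^2=v^2$ gives $w_r\delta p_r+w_\theta\delta p_\theta=v'\delta\theta+\hat v$. Together with the last equation in \eqref{reduced}, this yields $\dot D=\kappa(\hat v-w_rD)$.
\end{proof}

We record three consequences.
\begin{enumerate}[(V1)]
\item If $\Phi$ is a return map to $\Sigma$, then $\ell(\Phi(y))\Phi'(y)=e^{-\kappa\Delta s}\ell(y)$, where $\Delta s$ is the increment of $s$ (take $\hat v=0$). In particular a closed orbit has multiplier $e^{-\kappa\Delta s}$.
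\item On a closed orbit with multiplier one, $s$ is periodic and the terms $\hat v\cos\varphi$ at the two ends cancel. So $\partial_\eps\Phi$ is a non-zero multiple of $\oint e^{\kappa s}\hat v(\theta)\,\rd\tau$.
\item Let $\hat v$ vanish near the $\theta$-coordinates of a saddle and of $\Sigma$. If an unstable separatrix of this saddle crosses $\Sigma$ at $y(\eps)$ at time $\tau_0$, then
\[
\ell(y)\,y'(\eps)=\kappa\int_{\tau<\tau_0}e^{\kappa(s(\tau)-s(\tau_0))}\hat v(\theta(\tau))\,\rd\tau,
\]
because the separatrix does not move near the saddle. The same formula holds for the forward orbit of a given point of $\Sigma$. For a stable separatrix it holds with $-\int_{\tau>\tau_0}$.
\end{enumerate}

Call a regular profile \emph{good} if it has no connections and all closed orbits of $Y$ are hyperbolic.

\begin{lemma}\label{good}
Good profiles are dense in $\cP$. Moreover, every connection of a regular profile can be broken to either side by an arbitrarily small change of $v$.
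\end{lemma}

\begin{proof}
Along a connection $\theta$ is not constant. Take a short transversal $\Sigma$ to it. Choose $\hat v\ge0$ positive somewhere on the connection and vanishing near the $\theta$-coordinates of $\Sigma$ and of the two saddles. For nearby profiles let $y_{\rm u},y_{\rm s}\in\Sigma$ be the continuations of the crossing points of the two separatrices. By (V3), $\partial_\eps(y_{\rm u}-y_{\rm s})\ne0$. This proves the second claim, and shows that locally $\{y_{\rm u}=y_{\rm s}\}$ is nowhere dense.

Near a non-hyperbolic closed orbit take $\hat v=1$. By (V2), $\partial_\eps\Phi\ne0$ there, and this persists for nearby points and profiles. On each nearby line $P+\eps(\hat v,0)$ the equation $\Phi(y)=y$ therefore defines a smooth function $\eps(y)$. Non-hyperbolic orbits correspond to its critical values, which form a null set. So the profiles with such an orbit through a small closed segment form locally a closed nowhere dense set.

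Finally, we mark a closed orbit by a point and its period. We mark a connection by a point and an integer time after which this point reaches the local stable and unstable manifolds. The marked objects, together with their profiles, form separable metric spaces. By Lindel\"of's theorem, countably many of the above local sets cover all regular profiles that are not good. Baire's theorem concludes the proof.
\end{proof}

\begin{lemma}\label{simple}
Let $P$ be good, and suppose that each forward or backward limit set of an orbit in $\{v\ne0\}$ is a zero or a closed orbit of $Z$. Then $P\in\cN$.
\end{lemma}

\begin{proof}
Suppose that there is a trapped trajectory. Along it $s$ is bounded above, and $\tau$ ranges over $\R$ because $|\rd x/\rd t|\le1$. If $v$ vanished identically along it, then $\theta$ would be constant and \eqref{reduced} would give $b\,\dot s=-v'\ne0$, which is impossible. So the trajectory contains a maximal arc in $\{v\ne0\}$. This arc projects onto a whole orbit of $Z$. The orbit is not a zero, where $\dot s=\pm1$, and it is not closed, since then $\Delta s\ne0$ by (V1).

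Consider the forward end of the orbit. If it tends to a sink or to an attracting closed orbit of $Y$, then $s\to+\infty$. Suppose that it tends to a circle $\{\theta=\theta_0\}$ with $v=0$ and $|b|>|v'|$ at $\theta_0$. The function \eqref{monotone} then satisfies $I\to0$ and $I/v=w_r+(b/v')(\theta_0)+o(1)$. So
\[
\frac{\rd}{\rd\tau}\log|I|=\kappa w_\theta^2\,\frac vI
\]
is eventually bounded, and $v/I$ has the sign of $(b/v')(\theta_0)$. It follows that $\tau\to+\infty$ at this end and that $(b/v')(\theta_0)<0$. Averaging the last equation in \eqref{reduced} gives $s/\tau\to-(v'/b)(\theta_0)>0$. Again $s\to+\infty$.

Hence the orbit tends to a saddle at its forward end. The same argument, with the signs reversed, applies to the backward end. So the orbit is a connection, which is a contradiction.
\end{proof}

We shall use the following classical facts about smooth flows on surfaces.
\begin{enumerate}[(F1)]
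\item (Poincar\'e--Bendixson.) In a compact annulus containing finitely many zeros, a limit set is a zero, a closed orbit, or a union of zeros and orbits joining them. On any compact surface, a limit set that properly contains a hyperbolic saddle contains a stable and an unstable separatrix of it.
\item A minimal set of a flow on $\T^2$ is a zero, a closed orbit or $\T^2$ \cite{Schwartz}.
\item Suppose that a flow on $\T^2$ has only hyperbolic zeros and closed orbits, and no connections. Then either every limit set is a zero or a closed orbit, or there is a recurrent orbit that is neither. Such an orbit crosses some closed transversal infinitely often \cite[Chapter 4]{PdM}.
\item Among the vector fields on a compact annulus that are transversal to the boundary, those with only hyperbolic zeros and closed orbits and no connections form a $C^1$-open set \cite{PP}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{generic}]
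Suppose that a non-empty open set $U$ of regular profiles is disjoint from $\cN$. After shrinking $U$ we are in one of three cases.

\smallskip
\emph{Case 1: $v$ has zeros.} Take a good $P\in U$. The circles $\{v=0\}$ cut $\T^2$ into invariant annuli. By (F1), a limit set that is neither a zero nor a closed orbit of $Z$ consists of saddles and orbits joining them, and contains a stable and an unstable separatrix of one saddle. At least one of these lies in $\{v\ne0\}$ and is a connection. This is excluded, so $P\in\cN$ by Lemma \ref{simple}, a contradiction.

\smallskip
\emph{Case 2: neither $v$ nor $Y$ has zeros.} A closed orbit is then non-contractible. If there is one, (F1) shows that all limit sets are closed orbits. By Lemma \ref{simple}, no good profile in $U$ can therefore have a closed orbit. By Lemma \ref{good} we reach a contradiction once we find an open subset of $U$ on which closed orbits exist.

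Take a good $P\in U$. By (F2) its flow is minimal. The circle $\{\varphi=0\}$ is transversal, so it is a global section, also for nearby profiles. Let $\Phi:\R\to\R$ be the lifted return map, in the coordinate $y=\theta$. Fix $y_0$ and a non-zero $\hat v\ge0$ that vanishes near $y_0$. The backward orbit of $(y_0,0)$ meets $\{\hat v>0\}$. Hence, by (V3), there is $c>0$, independent of $n$, such that for small $\eps$ the point $\Phi^n(y_0)$ moves with speed at least $c$ whenever $n$ is large and the point is near $y_0$ modulo $2\pi$. At $\eps=0$ these points come arbitrarily close to $y_0$. So there are a profile in $U$ and integers $n\ge1$, $j$ for which
\[
\Psi(y):=\Phi^n(y)-y-2\pi j
\]
vanishes at $y_0$.

It suffices to make $\Psi$ take both signs, since this is an open condition. If $\Psi'(y_0)\ne0$ we are done. If $\Psi'(y_0)=0$, then (V2) lets us move $\Psi(y_0)$ in either direction, and we are done unless $\Psi\equiv0$. In that case all orbits are closed. Let $\nu_y$ be the image under $\theta$ of the measure $e^{\kappa s}\rd\tau$ on the orbit through $(y,0)$. The orbit through $(y_0,0)$ has finitely many points with $\dot\theta=\sin\varphi=0$. So $\nu_{y_0}$ has a bounded density near some point $y_1$. The measure $\nu_{y_1}$ does not, because $\dot\theta=0$ at $(y_1,0)$. The two measures are thus linearly independent. By (V2), a suitable $\hat v$ moves $\Psi(y_0)$ and $\Psi(y_1)$ in opposite directions.

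\smallskip
\emph{Case 3: $v$ has no zeros, but $Y$ has.} Take a good profile in $U$. By Lemma \ref{simple} and (F3) it has a non-trivial recurrent orbit, which crosses a closed transversal $\Gamma$ infinitely often. So $\Gamma$ does not separate $\T^2$, and cutting along $\Gamma$ gives an annulus. By (F4) and (F1) we may shrink $U$ so that, for every profile in $U$,
\begin{itemize}
\item[$(*)$] each connection meets $\Gamma$, and each half-orbit that avoids $\Gamma$ tends to a zero or to a hyperbolic closed orbit.
\end{itemize}
We may also assume that the saddles and their separatrices are labelled consistently on $U$. Call an unstable separatrix \emph{captured} if it tends to a sink or to a hyperbolic attracting closed orbit. Define captured stable separatrices by reversing time. Being captured is an open condition. Shrinking $U$ around a profile with the largest number of captured separatrices, we make the set of captured separatrices the same throughout $U$. We prove three statements.

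(a) \emph{Every saddle has a captured separatrix.} Otherwise, by $(*)$, its two stable separatrices reach the entrance boundary of the annulus and its two unstable ones reach the exit boundary. Collapse each boundary circle to a point. We obtain two closed curves on a sphere that meet exactly once, transversally, which is impossible.

(b) \emph{If some profile in $U$ has a connection from a saddle $\sigma$ to a saddle $\sigma'$, then no unstable separatrix of $\sigma'$ and no stable separatrix of $\sigma$ is captured.} The connection itself is not captured. By Lemma \ref{good} we can break it so that the separatrix leaving $\sigma$ passes close to $\sigma'$ and then follows, for as long as we like, a prescribed unstable separatrix of $\sigma'$. If the latter were captured, the former would become captured, contrary to the choice of $U$. The other claim follows by reversing time.

(c) \emph{An unstable separatrix $\gamma$ that is not captured is a connection for some profile in $U$.} Suppose not. By $(*)$, $\gamma$ then crosses $\Gamma$ infinitely often for every profile in $U$, and each crossing time depends continuously on the profile. Fix a good $P\in U$. The forward limit set of $\gamma$ contains a minimal set. By (F2) this is a zero or a closed orbit. It is neither attracting nor repelling, so it is a saddle $\sigma'$. By (F1) the limit set contains a stable separatrix $\gamma'$ of $\sigma'$.

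Choose $\hat v\ge0$ positive somewhere on $\gamma'$, and vanishing near the $\theta$-coordinates of $\sigma'$ and of the saddle where $\gamma$ starts. Take $z_0\in\gamma'$ so late that $\hat v$ vanishes near its forward orbit, and let $\Sigma$ be a short transversal through $z_0$, disjoint from $\Gamma$. For the profiles $P+\eps(\hat v,0)$ the point $z_0$ stays on the stable manifold of $\sigma'$. If $\Sigma$ and $|\eps|$ are small, all backward orbits from $\Sigma$ follow $\gamma'$ into $\{\hat v>0\}$. Hence, by (V3), every crossing point of $\gamma$ with $\Sigma$ moves with speed at least a fixed $c>0$.

At $\eps=0$ there are such crossing points arbitrarily close to $z_0$. We continue one of them in the direction of $z_0$. The number of earlier crossings of $\gamma$ with $\Gamma$ stays constant, so the time of the crossing with $\Sigma$ stays bounded. By the implicit function theorem the continuation therefore does not break down. The crossing point reaches $z_0$ for a small $\eps$, and then $\gamma$ is a connection. This proves (c).

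Now suppose that some unstable separatrix is not captured. By (c) it ends at a saddle $\sigma'$ for some profile in $U$. By (b) the unstable separatrices of $\sigma'$ are not captured. By (c) one of them is a connection for some profile, so by (b) the stable separatrices of $\sigma'$ are not captured either. This contradicts (a). Hence all unstable separatrices are captured.

However, a good profile in $U$ has a non-trivial recurrent orbit. As in (c), its limit set contains a saddle, and by (F1) an unstable separatrix. So this recurrent orbit enters the basin of a sink or of an attracting closed orbit, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{staircase}]
For $0<\mu<\mu_0$ we have $\dot\varphi\ne0$ everywhere, and
\[
\frac{\rd\theta}{\rd\varphi}=\frac{\mu v\sin\varphi}{b+\mu v'\cos\varphi-\kappa\mu v\sin\varphi}.
\]
One full turn of $\varphi$ defines the lift $\Phi_\mu$ of a circle diffeomorphism. It is smooth in $\mu\in[0,\mu_0)$, and $\Phi_0$ is the identity. Let $\rho(\mu)=\lim_n\Phi_\mu^n(0)/(2\pi n)$ be its rotation number. For $\mu>0$ the function \eqref{monotone} changes strictly during each turn. So $\Phi_\mu$ has no fixed point, and $\rho(\mu)\ne0$.

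i) Let $\rho(\mu)$ be irrational, with continued fraction denominators $q_n$. Denjoy's inequality \cite[Chapter VI]{Herman79} states that $|\log(\Phi_\mu^{\pm q_n})'|$ is bounded by the variation of $\log\Phi_\mu'$ over a period. By (V1), on every orbit $s$ stays bounded along the $q_n$-th backward returns. On a trajectory issuing from the origin we would have $s\to-\infty$ as $\tau\to-\infty$. Hence $F=\emptyset$. By a theorem of Herman \cite{Herman77}, in a smooth one-parameter family of smooth circle diffeomorphisms with non-constant rotation number, the parameters with irrational rotation number have positive measure. We apply it on $[0,\mu_1]$.

ii) For integers $n\ge1$ and $j$ let $\Psi(y,\mu)=\Phi_\mu^n(y)-y-2\pi j$, where $\mu>0$. By (V2) with $\hat v=v$, we have $\partial_\mu\Psi\ne0$ wherever $\Psi=\partial_y\Psi=0$. So $\{\Psi=0\}$ is a smooth curve, and non-hyperbolic closed orbits occur only at critical values of $\mu$ on it. By Sard's theorem $(\mu v,b)$ is good for almost every $\mu$. If $\rho(\mu)$ is rational, all limit sets are closed orbits, and Lemma \ref{simple} applies.

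iii) By Theorem \ref{generic}, the profiles with $(\mu v,b)\in\cN$ for all rational $\mu>0$ form a residual set. For each of them the set of couplings in question is open and contains the positive rationals.
\end{proof}

\appendix

\section{Construction of Weyl sequences}\label{weyl}

We show that $\sigma(H)=\R$ under the assumptions of Theorem \ref{criterion}. Take a limit field along a sequence $R\to\infty$. There is a point $y_0\ne0$ with $V_\infty(y_0)\ne0$, since otherwise constant curves would be trapped trajectories. Fix $\lambda\in\R$. In the variable $y=x/R$, and with $\hbar=1/(R\omega_R)$, the operator $(H-\lambda)/\omega_R$ has the semiclassical symbol
\[
\alpha\cdot(\xi-A^R)+V^R+(m\alpha_0-\lambda)/\omega_R .
\]
One of its eigenvalues is
\[
e_R(y,\xi)=V^R-\lambda/\omega_R-\operatorname{sgn}(V_\infty(y_0))\sqrt{|\xi-A^R|^2+m^2/\omega_R^2}.
\]
Choose $\xi_0$ with $|\xi_0-A_\infty(y_0)|=|V_\infty(y_0)|$. Near $(y_0,\xi_0)$ the function $e_R$ and its eigenprojection converge in $C^\infty$. The limit of $e_R$ vanishes at this point, and its $\xi$-gradient does not.

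By the method of characteristics, for large $R$ the equation $e_R(y,\nabla S_R)=0$ has a real solution on a fixed neighbourhood of $y_0$, bounded in $C^2$ and with $\nabla S_R$ close to $\xi_0$. Let $u_R(y)$ be corresponding eigenvectors, compactly supported in this neighbourhood, normalised in $L^2$ and bounded in $C^1$. Then
\[
\big\|(H-\lambda)\,u_Re^{\ri S_R/\hbar}\big\|=\omega_R\hbar\,\|\alpha\cdot\nabla u_R\|=O(1/R),
\]
so $\lambda\in\sigma(H)$.

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{cors}

Let $|A_\infty|<|V_\infty|$. Along a trajectory put $w=\rd x/\rd t$ and $k=x\cdot(\Pi+A_\infty)$. By \eqref{traj} and Euler's identity,
\[
\frac{\rd k}{\rd t}=-(1+a)(V_\infty-w\cdot A_\infty).
\]
The right side has a fixed sign, say positive, and modulus at least $c|x|^a$, while $|k|\le C|x|^{1+a}$. Choose $t_0$ with $k(t_0)\ne0$. If $k(t_0)>0$, then $|x|$ is bounded below for $t\ge t_0$. A trapped trajectory would then exist for all $t\ge t_0$ and have $k\to\infty$, which contradicts its boundedness. If $k(t_0)<0$ we argue backwards in time.

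For linear potentials, $\Pi-B_\infty x+t\nabla V_\infty$ is constant along trajectories. A trapped trajectory is therefore defined on a bounded interval. At both ends $x$ and $\Pi$ tend to zero, and this forces $\nabla V_\infty=0$. Corollary \ref{cor1} follows.

In case i) of Corollary \ref{cor2} we have $\dot\varphi=\kappa(\beta-\sin\varphi)$ and $\dot s=\cos\varphi$. Except for the equilibrium with $\cos\varphi=\sqrt{1-\beta^2}$, every solution tends backwards to the equilibrium with $\cos\varphi<0$, and so comes from infinity. Hence $F$ is the circle of radius $\sqrt{1-\beta^2}$, and Theorem \ref{criterion} gives the claim.

In case ii), a trajectory issuing from the origin satisfies
\[
\Pi=E\,(t+\beta x_2,\,-\beta x_1),\qquad(t+\beta x_2)^2=(1-\beta^2)\,x_1^2 .
\]
If $|\beta|\ge1$, this and $|x|\le t$ give $x=(0,-t/\beta)$. If $|\beta|<1$, then $t+\beta x_2>0$. Hence $x_1\ne0$, and $\rd x/\rd t=\Pi/(Ex_1)=(\pm\sqrt{1-\beta^2},-\beta)$. Conversely, these straight lines solve \eqref{traj}. \qed

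\begin{thebibliography}{99}

\bibitem{AFFGP} L. Ambrosio, A. Figalli, G. Friesecke, J. Giannoulis and T. Paul, Semiclassical limit of quantum dynamics with rough potentials and well-posedness of transport equations with measure initial data, \emph{Comm. Pure Appl. Math.} 64 (2011).

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BMST} J.-M. Barbaroux, J. Mehringer, E. Stockmeyer and A. Taarabt, Dynamical localization of Dirac particles in electromagnetic fields with dominating magnetic potentials, arXiv:1504.04077.

\bibitem{CPS} E. C\'ardenas, B. Pavez and E. Stockmeyer, Tunneling estimates for two-dimensional perturbed magnetic Dirac systems, arXiv:2401.00304.

\bibitem{Chernoff} P. R. Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, \emph{J. Funct. Anal.} 12 (1973).

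\bibitem{CLS} F. H. Clarke, Yu. S. Ledyaev and R. J. Stern, Asymptotic stability and smooth Lyapunov functions, \emph{J. Differential Equations} 149 (1998).

\bibitem{CdV} Y. Colin de Verdi\`ere, Spectral theory of pseudo-differential operators of degree $0$ and application to forced linear waves, arXiv:1804.03367.

\bibitem{CHS1} H. Cornean, I. Herbst and E. Skibsted, Spiraling attractors and quantum dynamics for a class of long-range magnetic fields, \emph{J. Funct. Anal.} 247 (2007).

\bibitem{CHS2} H. Cornean, I. Herbst and E. Skibsted, Classical and quantum dynamics for 2D-electromagnetic potentials asymptotically homogeneous of degree zero, arXiv:math-ph/0703089.

\bibitem{Gerard} C. G\'erard, A proof of the abstract limiting absorption principle by energy estimates, \emph{J. Funct. Anal.} 254 (2008).

\bibitem{GMMP} P. G\'erard, P. A. Markowich, N. J. Mauser and F. Poupaud, Homogenization limits and Wigner transforms, \emph{Comm. Pure Appl. Math.} 50 (1997).

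\bibitem{GMR} G. Giavaras, P. A. Maksym and M. Roy, Magnetic field induced confinement--deconfinement transition in graphene quantum dots, \emph{J. Phys.: Condens. Matter} 21 (2009).

\bibitem{Giroux} E. Giroux, Convexit\'e en topologie de contact, \emph{Comment. Math. Helv.} 66 (1991).

\bibitem{Herman77} M. R. Herman, Mesure de Lebesgue et nombre de rotation, in \emph{Geometry and Topology}, Lecture Notes in Math. 597, Springer, 1977.

\bibitem{Herman79} M. R. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, \emph{Publ. Math. IH\'ES} 49 (1979).

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{HSS} W. Hunziker, I. M. Sigal and A. Soffer, Minimal escape velocities, \emph{Comm. Partial Differential Equations} 24 (1999).

\bibitem{Jecko} T. Jecko, Non-trapping condition for semiclassical Schr\"odinger operators with matrix-valued potentials, \emph{Math. Phys. Electron. J.} 11 (2005).

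\bibitem{KOY} H. Kalf, T. \=Okaji and O. Yamada, Absence of eigenvalues of Dirac operators with potentials diverging at infinity, \emph{Math. Nachr.} 259 (2003).

\bibitem{MS} J. Mehringer and E. Stockmeyer, Ballistic dynamics of Dirac particles in electro-magnetic fields, arXiv:1411.5998.

\bibitem{Mourre} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, \emph{Comm. Math. Phys.} 78 (1981).

\bibitem{Okaji} T. \=Okaji, On the spectrum of Dirac operators, \emph{RIMS K\^oky\^uroku} 1607 (2008).

\bibitem{PdM} J. Palis and W. de Melo, \emph{Geometric theory of dynamical systems}, Springer, 1982.

\bibitem{PP} M. C. Peixoto and M. M. Peixoto, Structural stability in the plane with enlarged boundary conditions, \emph{An. Acad. Brasil. Ci.} 31 (1959).

\bibitem{Peixoto} M. M. Peixoto, Structural stability on two-dimensional manifolds, \emph{Topology} 1 (1962).

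\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics II}, Academic Press, 1975.

\bibitem{SY} K. M. Schmidt and O. Yamada, Spherically symmetric Dirac operators with variable mass and potentials infinite at infinity, \emph{Publ. Res. Inst. Math. Sci.} 34 (1998).

\bibitem{Schwartz} A. J. Schwartz, A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds, \emph{Amer. J. Math.} 85 (1963).

\bibitem{Thaller} B. Thaller, \emph{The Dirac equation}, Springer, 1992.

\end{thebibliography}

\end{document}
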